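\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{The P-ideal dichotomy, the bounding number, and cofinalities of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\d}{\mathfrak{d}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\PID}{\mathrm{PID}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
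\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\begin{abstract}
We show that under the P-ideal dichotomy, the relation $\omega_1\rightarrow(\omega_1,\alpha)^2$ holds for every $\alpha<\omega_1$ if and only if $\b>\omega_1$. This solves two problems of Raghavan and Todorcevic and strengthens their partition theorem for a coherent Suslin tree. We also prove, in $\ZFC$, their conjecture on the invariant $\cof(\F_\sigma)$, which arises in the classification of directed sets of size $\aleph_1$. In fact, $\cof(\F_\sigma)$ is the least uncountable cofinality of an $F_\sigma$ ideal.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The P-ideal dichotomy ($\PID$) of Abraham and Todorcevic \cite{AT, T00} follows from $\PFA$ but does not decide $\CH$. Once it is assumed, several other consequences of $\PFA$ become equivalent to an inequality $\mathfrak{x}>\omega_1$, where $\mathfrak{x}$ is a cardinal invariant of the continuum. Raghavan and Todorcevic \cite{RT} looked for the right invariant in two cases, the ordinary partition relation on $\omega_1$ and the classification of cofinal types of size $\aleph_1$. This paper settles the questions they left open in both cases.

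The relation $\omega_1\rightarrow(\omega_1,\alpha)^2$ says that every $c:[\omega_1]^2\to 2$ has an uncountable $0$-homogeneous set or a $1$-homogeneous set of order type $\alpha$. It is a theorem of $\ZFC$ for $\alpha=\omega+1$ (see \cite{ER}), and Sierpi\'nski's coloring refutes it for $\alpha=\omega_1$. Between these two ordinals there are the following results.

\begin{Theorem}[Todorcevic \cite{T83, T89}; see also \cite{RT}]\label{thm:tod}
If $\b=\omega_1$, then $\omega_1\not\rightarrow(\omega_1,\omega+2)^2$. If $\PID$ holds and $\p>\omega_1$, then $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
\end{Theorem}

\begin{Theorem}[Raghavan and Todorcevic \cite{RT}]\label{thm:rt}
If $\Sa$ is a coherent Suslin tree and $\PFA(\Sa)$ holds, then $\Sa$ forces that $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
\end{Theorem}

The extension in Theorem \ref{thm:rt} satisfies $\PID+\p=\omega_1$, so the pseudo-intersection number $\p$ is not the right invariant. Problem 29 of \cite{RT} asks for the right one, and Problem 31 asks whether it is $\b$. That paper records Todorcevic's result that $\PID+\b>\omega_1$ suffices for $\alpha=\omega+2$, with the remark that the least $\alpha$ for which it does not suffice would have to be rather large. Further work on these relations can be found in \cite{RT18} and \cite{CGW}. To our knowledge, the two problems have remained open. Our main result answers them.

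\begin{Theorem}\label{thm:equiv}
Under $\PID$, the following statements are equivalent.
\begin{enumerate}
\item $\b>\omega_1$.
\item $\omega_1\rightarrow(\omega_1,\omega+2)^2$.
\item $\omega_1\rightarrow(\omega_1,\alpha)^2$ for every $\alpha<\omega_1$.
\end{enumerate}
\end{Theorem}

The new implication is from (1) to (3). It is proved in Section \ref{sec:coloring}, and it uses $\PID$ only for ideals on $\omega_1$. Theorem \ref{thm:rt} follows from it, as does the partition theorem for $\Sa$ from which Theorem \ref{thm:rt} was derived.

The earlier proofs use $\p>\omega_1$ to find a countable homogeneous set that is joined in color $1$ to uncountably many points. We work with less, namely uncountably many points whose neighborhoods on that set lie in a common filter. To compensate, we build the later parts of the homogeneous set so that their common neighborhood stays positive for this filter.

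Section \ref{sec:tukey} is about cofinal types. Let us say that \emph{there are five cofinal types} if every directed set of size at most $\aleph_1$ is Tukey equivalent to one of $1$, $\omega$, $\omega_1$, $\omega\times\omega_1$, $[\omega_1]^{<\omega}$. The cardinal $\cof(\F_\sigma)$ is the least cofinality of a tall $\sigma$-pseudobounded $F_\sigma$ ideal (see Section \ref{sec:notation} for these terms).

\begin{Theorem}[{Raghavan and Todorcevic \cite[Theorem 36]{RT}}]\label{thm:five}
Under $\PID$, there are five cofinal types if and only if $\min\{\b,\cof(\F_\sigma)\}>\omega_1$.
\end{Theorem}

Conjecture 35 of \cite{RT} states that $\cof(\F_\sigma)$ equals $\cof^{\ast}(\F_\sigma)$, the least cofinality of an arbitrary tall $F_\sigma$ ideal. We prove this and remove tallness as well.

\begin{Theorem}\label{thm:conj}
$\cof(\F_\sigma)=\cof^{\ast}(\F_\sigma)$, and this cardinal is the least uncountable cofinality of an $F_\sigma$ ideal on $\omega$.
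\end{Theorem}

The closest earlier result known to us is the dichotomy of Hru\v{s}\'ak, Rojas-Rebolledo, and Zapletal \cite{HRZ} for the special class of fragmented ideals: such an ideal is gradually fragmented or has cofinality $2^{\aleph_0}$. See \cite{LV} and \cite{HHRS} for the Tukey theory of $F_\sigma$ ideals.

\section{Notation}\label{sec:notation}
The symbol $\subset$ allows equality, and $a\subset^{\ast}b$ means that $a\setminus b$ is finite. The quantifiers $\forall^\infty$ and $\exists^\infty$ are read ``for all but finitely many'' and ``for infinitely many''. For sets of ordinals, $A<B$ means that each element of $A$ is below each element of $B$. The cardinals $\b$ and $\d$ are the least sizes of an unbounded and of a cofinal family of functions from $\omega$ to $\omega$, ordered by eventual domination. For an ordinal $\gamma$, $\omega^\gamma$ always denotes ordinal exponentiation.

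An ideal $\I$ of countable subsets of a set $Y$, containing all the finite ones, is a \emph{P-ideal} if for any $\{A_n:n\in\omega\}\subset\I$ there is $A\in\I$ with $A_n\subset^{\ast}A$ for all $n$. $\PID$ asserts that for each such $\I$ one of the following holds:
\begin{enumerate}
\item there is an uncountable $X\subset Y$ with $[X]^{\leq\omega}\subset\I$;
\item $Y$ is a countable union of sets that have no infinite subset in $\I$.
\end{enumerate}
We write $\PID_{\omega_1}$ for the case $Y\subset\omega_1$.

In Section \ref{sec:tukey}, ideals live on countably infinite sets, are proper, and contain all finite sets. They are ordered by inclusion and carry the topology of the Cantor space. An ideal $\I$ is \emph{tall} if each infinite set has an infinite subset in $\I$. Its \emph{cofinality} $\cof(\I)$ is the least size of a cofinal subset. A set $X\subset\I$ is \emph{pseudobounded} if each infinite subset of $X$ has an infinite subset with an upper bound in $\I$, and $\I$ is \emph{$\sigma$-pseudobounded} if it is a countable union of such sets. Finally, $\J\leq_T\I$ means that there is a map from $\J$ to $\I$ under which preimages of bounded sets are bounded. This implies $\cof(\J)\leq\cof(\I)$.

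\section{Partition relations from $\PID$ and the bounding number}\label{sec:coloring}
Together with Theorem \ref{thm:tod}, the following result gives Theorem \ref{thm:equiv}.

\begin{Theorem}\label{thm:main}
Assume $\PID_{\omega_1}$ and $\b>\omega_1$. Then $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
\end{Theorem}

We first explain why this contains Theorem 11 of \cite{RT}. That theorem derives the conclusion of the next corollary from $\PFA(\Sa)$ for a coherent $\Sa$. In that situation $\Sa$ forces $\PID+\b>\omega_1$ by a result of Todorcevic (see the proof of Corollary 37 in \cite{RT}).

\begin{Cor}\label{cor:tree}
Let $\Sa$ be a Suslin tree that forces $\PID_{\omega_1}+\b>\omega_1$. Let $S\subset\Sa$ be uncountable, and let $c$ color the comparable pairs of $S$ with the colors $0$ and $1$. Then one of the following holds.
\begin{enumerate}
\item There are an uncountable $Y\subset S$ and $g:Y\to\Sa$ with $g(y)\geq y$ for all $y$, such that $c(\{a,b\})=0$ whenever $a<b$ are in $Y$ and $g(a)\leq b$.
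\item For each $\alpha<\omega_1$ there is a $1$-homogeneous chain of type $\alpha$ below some element of $S$.
\end{enumerate}
\end{Cor}
\begin{proof}[Proof (from Theorem \ref{thm:main})]
Suppose that (2) fails for $\alpha$. Since $\Sa$ is c.c.c., some node forces that the generic branch meets $S$ in a set of order type $\omega_1$. Countable subsets of this set lie in the ground model, so none of them is $1$-homogeneous of type $\alpha$. By Theorem \ref{thm:main}, some $p\in\Sa$ forces that it has an uncountable $0$-homogeneous subset $\dot Z$. Let $Y$ consist of those $y\in S$ for which some node $g(y)\geq p,y$ forces $y\in\dot Z$. Then $Y$ is uncountable. If $a<b$ are in $Y$ and $g(a)\leq b$, then $g(b)$ forces $a,b\in\dot Z$, so $c(\{a,b\})=0$.
\end{proof}

Until Theorem \ref{thm:main} is proved, assume $\PID_{\omega_1}+\b>\omega_1$ and fix $c:[\omega_1]^2\to2$ with no uncountable $0$-homogeneous set. Put
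\[
N(\beta)=\{\xi<\beta: c(\{\xi,\beta\})=1\}.
\]
The dichotomy is used only in the first lemma. The ideal in its proof, and the way the first alternative is excluded, come from Todorcevic's proof of Theorem \ref{thm:tod}.

\begin{Def}
Let $X,Y\subset\omega_1$. We say that $Y$ \emph{hits} $X$ if for every sequence $\langle a_k:k\in\omega\rangle$ in $X$, one-to-one or not, there are uncountably many $\beta\in Y$ such that $\exists^\infty k\,[a_k\in N(\beta)]$.
\end{Def}

\begin{Lemma}\label{lem:hit}
Every uncountable $Y\subset\omega_1$ hits some uncountable $X\subset Y$.
\end{Lemma}
\begin{proof}
Let $\I$ be the ideal of countable $A\subset Y$ such that $A\cap N(\beta)$ is finite for all but countably many $\beta\in Y$. We check that it is a P-ideal. Given $\{A_n:n\in\omega\}\subset\I$, fix $\delta<\omega_1$ such that $A_n\cap N(\beta)$ is finite for all $n$ and all $\beta\in Y\setminus\delta$. As $\b>\omega_1$, there are finite sets $F_n\subset A_n$ such that
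\[
\forall\beta\in Y\setminus\delta\ \forall^\infty n\,[A_n\cap N(\beta)\subset F_n].
\]
Then $\bigcup_n(A_n\setminus F_n)$ is in $\I$ and almost includes each $A_n$.

Suppose that $X\subset Y$ is uncountable and $[X]^{\leq\omega}\subset\I$. Recursively choose an increasing sequence $\langle x_\xi:\xi<\omega_1\rangle$ in $X$ such that each $N(x_\xi)\cap\{x_\eta:\eta<\xi\}$ is finite. By the pressing down lemma, there are $\eta_0$ and a stationary $S\subset\omega_1\setminus\eta_0$ such that for $\xi\in S$ this finite set is included in $\{x_\eta:\eta<\eta_0\}$. Then $\{x_\xi:\xi\in S\}$ is $0$-homogeneous, which is impossible.

So the second alternative of $\PID_{\omega_1}$ holds, and some uncountable $X\subset Y$ has no infinite subset in $\I$. In particular, only finitely many points of $X$ belong to $N(\beta)$ for just countably many $\beta\in Y$. Remove these points from $X$. A sequence in $X$ either has infinite range or takes some value infinitely often, and in both cases there are uncountably many $\beta\in Y$ as required.
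\end{proof}

We need a way to thin out a set of indecomposable order type without changing its type. For each $0<\gamma<\omega_1$ fix a non-decreasing sequence $\langle\gamma[n]:n\in\omega\rangle$ with $\sup_n(\gamma[n]+1)=\gamma$. Then $\sum_{n\in a}\omega^{\gamma[n]}=\omega^\gamma$ for every infinite $a\subset\omega$.

\begin{Def}
A \emph{pruning} is a function $h:\omega^{<\omega}\to[\omega]^\omega$. Write $h'\leq h$ if $h'(t)\subset h(t)$ for all $t$, and let $h^n$ be the pruning $t\mapsto h(\langle n\rangle^\frown t)$.

Let $A\subset\omega_1$ have order type $\omega^\gamma$, where $\gamma<\omega_1$. We define $A[h]\subset A$ by recursion on $\gamma$. If $\gamma=0$, then $A[h]=A$. If $\gamma>0$, let $A^0<A^1<\dotsb$ be the partition of $A$ with $\otp(A^n)=\omega^{\gamma[n]}$, and put
\[
A[h]=\bigcup_{n\in h(\emptyset)}A^n[h^n].
\]
\end{Def}

By induction on $\gamma$, $\otp(A[h])=\omega^\gamma$, and $h'\leq h$ implies $A[h']\subset A[h]$. The same decomposition underlies the iterated ultrafilters used in \cite{BH} and \cite{RT}.

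\begin{Lemma}\label{lem:avoid}
Let $A\subset\omega_1$ have order type $\omega^\gamma$, where $\gamma<\omega_1$. Let $h$ be a pruning and let $\mathcal{N}$ be a collection of at most $\omega_1$ sets. Suppose that $A[h']\not\subset N$ for all $h'\leq h$ and $N\in\mathcal{N}$. Then there is a sequence $\langle a_k:k\in\omega\rangle$ in $A$ such that $\forall N\in\mathcal{N}\,\forall^\infty k\,[a_k\notin N]$.
\end{Lemma}
\begin{proof}
We argue by induction on $\gamma$. If $\gamma=0$, the constant sequence works. Suppose $\gamma>0$. For $N\in\mathcal{N}$ put
\[
b_N=\{n\in h(\emptyset):\exists h'\leq h^n\,[A^n[h']\subset N]\}.
\]
This set is finite. Otherwise the witnesses could be combined into a pruning $h'\leq h$ with $h'(\emptyset)=b_N$ and $A[h']\subset N$.

For $n\in h(\emptyset)$, apply the inductive hypothesis to $A^n$, $h^n$, and $\{N\in\mathcal{N}:n\notin b_N\}$ to get a sequence $\langle a^n_k:k\in\omega\rangle$. For each $N\in\mathcal{N}$ choose $f_N:\omega\to\omega$ such that $a^n_k\notin N$ whenever $n\in h(\emptyset)\setminus b_N$ and $k\geq f_N(n)$. Since $\b>\omega_1$, some $f$ eventually dominates every $f_N$. The sequence $\langle a^n_{f(n)}:n\in h(\emptyset)\rangle$, reindexed by $\omega$, is as required.
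\end{proof}

Call a family of subsets of $\omega$ \emph{centered} if all its finite intersections are infinite.

\begin{Lemma}\label{lem:tower}
Suppose that $Y$ hits $X$ and that $A\subset X$ has order type $\omega^\gamma$, where $\gamma<\omega_1$. Then there are an uncountable $Z\subset Y$ with $A<Z$ and prunings $\langle h_\beta:\beta\in Z\rangle$ such that
\begin{enumerate}
\item $A[h_\beta]\subset N(\beta)$ for each $\beta\in Z$;
\item $\{h_\beta(t):\beta\in Z\}$ is centered for each $t\in\omega^{<\omega}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By recursion on $\xi<\omega_1$ we choose increasing ordinals $\beta_\xi\in Y$ above $A$ and prunings $h_{\beta_\xi}$ satisfying (1), so that $h_{\beta_\xi}(t)\subset^{\ast}h_{\beta_\eta}(t)$ for all $\eta<\xi$ and all $t$. This gives (2).

At stage $\xi$, as $\xi$ is countable, there is a pruning $h$ with $h(t)\subset^{\ast}h_{\beta_\eta}(t)$ for all $\eta<\xi$ and all $t$. Let $\delta<\omega_1$ be above $A$ and above all the $\beta_\eta$. Since $Y$ hits $X$, the conclusion of Lemma \ref{lem:avoid} fails for $\mathcal{N}=\{N(\beta):\beta\in Y\setminus\delta\}$. So there are $\beta_\xi\in Y\setminus\delta$ and $h_{\beta_\xi}\leq h$ with $A[h_{\beta_\xi}]\subset N(\beta_\xi)$.
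\end{proof}

When $\p=\omega_1$, the families in (2) may have no infinite pseudo-intersection. We will therefore carry them through the induction as requirements on the points chosen later.

\begin{Def}
A \emph{constraint} on $Y\subset\omega_1$ is a pair $\langle\F,r\rangle$ such that
\begin{enumerate}
\item $\F$ is a proper filter on $\omega$ that contains the cofinite sets and has a base of size at most $\omega_1$;
\item $r$ is a function into $\F$ whose domain includes $Y$.
\end{enumerate}
For non-empty $A\subset Y$ put $r^\cap(A)=\bigcap_{\beta\in A}r(\beta)$. We say that $A$ \emph{respects} $\langle\F,r\rangle$ if $r^\cap(A)$ meets every member of $\F$.
\end{Def}

If $A$ respects $\langle\F,r\rangle$, then so do its non-empty subsets. Moreover $r^\cap(A)$ is infinite, and $\langle\F',r\rangle$ is again a constraint, where $\F'$ is generated by $\F\cup\{r^\cap(A)\}$. We call it the \emph{update of $\langle\F,r\rangle$ by $A$}.

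\begin{Lemma}\label{lem:cond}
Let $\CC$ be a countable set of constraints on an uncountable set $Y$. There are $x\in Y$ and uncountable sets $W_k\subset Y$, for $k\in\omega$, such that
\[
\forall\langle\F,r\rangle\in\CC\ \forall m\in r(x)\ \forall^\infty k\,[m\in r^\cap(W_k)].
\]
\end{Lemma}
\begin{proof}
Consider the countable family consisting of $Y$ and the sets $\{\beta\in Y:m\in r(\beta)\}$, for $m\in\omega$ and $\langle\F,r\rangle\in\CC$. Choose $x\in Y$ outside all those finite intersections from this family which are countable. List the members of the family that contain $x$ as $\langle E_i:i\in\omega\rangle$, and put $W_k=\bigcap_{i\leq k}E_i$.
\end{proof}

\begin{Lemma}\label{lem:main}
Let $\gamma<\omega_1$, let $Y\subset\omega_1$ be uncountable, and let $\CC$ be a countable set of constraints on $Y$. Then there is a $1$-homogeneous $A\subset Y$ of order type $\omega^\gamma$ that respects every member of $\CC$.
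\end{Lemma}
\begin{proof}
The proof is by induction on $\gamma$, for all $Y$ and $\CC$ at once. For $\gamma=0$ any singleton works, so let $\gamma>0$.

For each $\sigma\in\omega^{<\omega}$ we define an uncountable set $Y_\sigma\subset Y$ and a countable set $\CC_\sigma$ of constraints on $Y_\sigma$. For $\sigma\neq\emptyset$ we also define a set $A_\sigma$. Start with $Y_\emptyset=Y$ and $\CC_\emptyset=\CC$. Given $Y_\sigma$ and $\CC_\sigma$, apply Lemma \ref{lem:cond} to get $x_\sigma$ and $\langle W_{\sigma,k}:k\in\omega\rangle$. For each $k$ and $\tau=\sigma^\frown\langle k\rangle$ proceed as follows.
\begin{enumerate}
\item By Lemma \ref{lem:hit}, $W_{\sigma,k}$ hits some uncountable $X_\tau\subset W_{\sigma,k}$.
\item By the inductive hypothesis, choose a $1$-homogeneous $A_\tau\subset X_\tau$ of order type $\omega^{\gamma[|\sigma|]}$ that respects every member of $\CC_\sigma$.
\item Apply Lemma \ref{lem:tower} to get an uncountable $Y_\tau\subset W_{\sigma,k}$ with $A_\tau<Y_\tau$ and prunings $\langle h_{\tau,\beta}:\beta\in Y_\tau\rangle$. For $t\in\omega^{<\omega}$ put $r_{\tau,t}(\beta)=h_{\tau,\beta}(t)$. Let $\F_{\tau,t}$ be the filter generated by the range of $r_{\tau,t}$ and the cofinite sets. It is proper because this range is centered.
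\item Let $\CC_\tau$ consist of the updates by $A_\tau$ of the members of $\CC_\sigma$, together with the constraints $\langle\F_{\tau,t},r_{\tau,t}\rangle$ for $t\in\omega^{<\omega}$.
\end{enumerate}
For $f:\omega\to\omega$ and $n\in\omega$ put $B_{f,n}=\bigcup_{j>n}A_{f\restrict j}$. By construction,
\[
B_{f,n}\subset W_{f\restrict n,f(n)}\subset Y_{f\restrict n}.
\]
The next claim is in the spirit of Ketonen's use of the dominating number in \cite{Ke}.

\begin{Claim}\label{claim:branch}
There is $f:\omega\to\omega$ such that for every $n$, $B_{f,n}$ respects every member of $\CC_{f\restrict n}$.
\end{Claim}
\begin{proof}
Fix $\sigma\in\omega^{<\omega}$, $\langle\F,r\rangle\in\CC_\sigma$, and $C\in\F$. Let $K$ be the set of all $f\supset\sigma$ such that $C\cap r^\cap(B_{f,|\sigma|})=\emptyset$. We show that a single function bounds all members of $K$ pointwise.

Let $\tau\supset\sigma$. Updating $\langle\F,r\rangle$ along $\tau$ gives a constraint in $\CC_\tau$. Its filter contains $C$, $r(x_\tau)$, and $r^\cap(A_{\tau\restrict j})$ for $|\sigma|<j\leq|\tau|$. So some $m\in\omega$ belongs to all of these sets. Since $m\in r(x_\tau)$, there is $k_\tau$ such that $m\in r^\cap(W_{\tau,k})$ for all $k\geq k_\tau$. Now suppose $f\supset\tau$ and $f(|\tau|)\geq k_\tau$. Then $m\in r^\cap(B_{f,|\tau|})$. Hence $m\in C\cap r^\cap(B_{f,|\sigma|})$ and $f\notin K$.

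Thus every $f\in K$ extends $\sigma$ and satisfies $f(n)<k_{f\restrict n}$ for all $n\geq|\sigma|$. The initial segments of members of $K$ therefore form a finitely branching tree, and $K$ is pointwise bounded.

Let $\sigma$ and $\langle\F,r\rangle$ vary, and let $C$ range over a base of $\F$ of size at most $\omega_1$. We get at most $\omega_1$ sets $K$. As $\omega_1<\b\leq\d$, some $f$ lies in none of them, and this $f$ works.
\end{proof}

Fix $f$ as in the claim. Let $n\geq1$ and write $\tau=f\restrict n$. For each $t\in\omega^{<\omega}$ the set
\[
g_n(t)=\bigcap_{\beta\in B_{f,n}}h_{\tau,\beta}(t)
\]
is infinite, because $B_{f,n}$ respects $\langle\F_{\tau,t},r_{\tau,t}\rangle$. So $g_n$ is a pruning. The set $H_n=A_\tau[g_n]$ is $1$-homogeneous and has order type $\omega^{\gamma[n-1]}$. For every $\beta\in B_{f,n}$ we have $g_n\leq h_{\tau,\beta}$, and so
\[
H_n\subset A_\tau[h_{\tau,\beta}]\subset N(\beta).
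\]
If $j>n$, then $H_j\subset B_{f,n}$. Hence $H_n<H_j$, and all pairs with one point in each of these two sets have color $1$. It follows that $A=\bigcup_{n\geq1}H_n$ is $1$-homogeneous of order type $\omega^\gamma$. Finally $A\subset B_{f,0}$, so $A$ respects every member of $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\alpha<\omega_1$, choose $\gamma<\omega_1$ with $\alpha\leq\omega^\gamma$, and apply Lemma \ref{lem:main} with $Y=\omega_1$ and $\CC=\emptyset$.
\end{proof}

We can now compare the two statements studied in \cite{RT}.

\begin{Cor}
Under $\PID$, if there are five cofinal types, then $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$. If the existence of a supercompact cardinal is consistent, then the converse is not provable from $\ZFC+\PID$.
\end{Cor}
\begin{proof}
By \cite[Theorem 43]{RT}, a supercompact cardinal gives a model of $\PID+\b>\omega_1+\cof(\F_\sigma)=\omega_1$. Both assertions now follow from Theorems \ref{thm:five} and \ref{thm:main}.
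\end{proof}

\section{$F_\sigma$ ideals and five cofinal types}\label{sec:tukey}
In this section we work in $\ZFC$. Theorem \ref{thm:conj} is a consequence of the following statement about the Tukey order.

\begin{Theorem}\label{thm:tukey}
For every $F_\sigma$ ideal $\I$ on $\omega$ of uncountable cofinality there is a tall $\sigma$-pseudobounded $F_\sigma$ ideal $\J$ such that $\J\leq_T\I$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:conj} (from Theorem \ref{thm:tukey})]
Let $\kappa$ be the least uncountable cofinality of an $F_\sigma$ ideal. Tall ideals have uncountable cofinality, so $\kappa\leq\cof^{\ast}(\F_\sigma)\leq\cof(\F_\sigma)$. Theorem \ref{thm:tukey} gives $\cof(\F_\sigma)\leq\kappa$.
\end{proof}

The main case of Theorem \ref{thm:tukey} is the one where $\I$ is not $\sigma$-pseudobounded. We will measure this failure by ordinal ranks, and use a cover of $\I$ of minimal rank to construct $\J$. The resulting ideal is modeled on the gradually fragmented ideals of \cite{HRZ}.

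\begin{Def}
A \emph{compact family} is a non-empty $\F\subset[\omega]^{<\omega}$, closed under subsets, such that no infinite set has all its finite subsets in $\F$. The last condition is equivalent to $\F$ being closed in $\Pset(\omega)$. If $\F$ and $\GG$ are compact families, then so is their \emph{sum}
\[
\F\sqcup\GG=\{F\cup G:F\in\F,\ G\in\GG\}.
\]
Fix a non-principal ultrafilter on $\omega$. We say that something holds \emph{for most $i$} if it holds on a set in this ultrafilter. For a finite $F\notin\F$ put $\rho_\F(F)=-1$. For $F\in\F$, let $\rho_\F(F)$ be the least ordinal $\alpha$ such that $\rho_\F(F\cup\{i\})<\alpha$ for most $i$. This is a valid recursion because $\F$ has no infinite increasing chains. The \emph{rank} of $\F$ is the countable ordinal $\rho(\F)=\rho_\F(\emptyset)$.
\end{Def}

The definition gives two rules for $F\in\F$.
\begin{enumerate}
\item[(R1)] $\rho_\F(F\cup\{i\})<\rho_\F(F)$ for most $i$.
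\item[(R2)] If $0\leq\delta<\rho_\F(F)$, then $\rho_\F(F\cup\{i\})\geq\delta$ for most $i$.
\end{enumerate}
Let $\oplus$ denote the natural sum of ordinals. It is strictly increasing in each argument, and the ordinals below a power of $\omega$ are closed under it. Comparing compact families by rank is a standard technique (see for example \cite{Ga}). We prove the version that we need.

\begin{Lemma}\label{lem:rank}
The following hold for compact families.
\begin{enumerate}
\item If $\HH\subset\F\sqcup\GG$, then $\rho(\HH)\leq\rho(\F)\oplus\rho(\GG)$.
\item Given finitely many pairs $\langle\A,\F\rangle$ with $\rho(\A)<\rho(\F)$, there is an infinite $M\subset\omega$ such that $\A\cap\Pset(M)\subset\F$ for each pair.
\item If $g\in\omega$ and $\rho(\GG)<\rho(\F)\cdot g$, then there is a sequence $\langle F_j:j\in\omega\rangle$ in $\F$ such that $\bigcup_{j\in a}F_j\notin\GG$ for every $a\in[\omega]^g$.
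\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), given $H\in\HH$, let $s(H)$ be the maximum of $\rho_\F(F)\oplus\rho_\GG(G)$ over the finitely many ways of writing $H=F\cup G$ with $F\in\F$ and $G\in\GG$. By (R1), for most $i$, if $H\cup\{i\}\in\HH$ then $s(H\cup\{i\})<s(H)$. So $\rho_\HH(H)\leq s(H)$ by induction on $s(H)$. Take $H=\emptyset$.

For (2), choose the elements of $M$ one at a time. We maintain, for each pair, that $\rho_\A(A)<\rho_\F(A)$ for every $A\in\A$ consisting of chosen elements. For such an $A$, (R1) and (R2) give $\rho_\A(A\cup\{i\})<\rho_\A(A)\leq\rho_\F(A\cup\{i\})$ for most $i$. So most $i$ can serve as the next element. In the end, every $A\in\A\cap\Pset(M)$ has $\rho_\F(A)>0$, so it belongs to $\F$.

For (3), put $\alpha=\rho(\F)$. We choose the $F_j$ so that
\[
\rho_\GG\Big(\bigcup_{j\in a}F_j\Big)<\alpha\cdot(g-|a|)\quad\text{whenever }|a|\leq g.
\]
For $a=\emptyset$ this is the hypothesis, and for $|a|=g$ it is the conclusion. Suppose $F_l$ has been chosen for $l<j$. Consider the finitely many pairs $\langle G,q\rangle$ with $G=\bigcup_{l\in a}F_l$ and $q=g-|a|-1$, where $a\subset j$ and $|a|<g$. Starting from $\emptyset$, we enlarge a set $F\in\F$ one point at a time, keeping
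\[
\rho_\GG(G\cup F)<\alpha\cdot q+\rho_\F(F)\tag{$\ast$}
\]
for all these pairs. This is true of $F=\emptyset$. Suppose it is true of $F$ and $\rho_\F(F)>0$. Then $F\cup\{i\}\in\F$ for most $i$. If $\rho_\GG(G\cup F)<\alpha\cdot q$, then $\rho_\GG(G\cup F\cup\{i\})<\alpha\cdot q$ for most $i$. Otherwise $\rho_\GG(G\cup F)=\alpha\cdot q+\delta$ with $\delta<\rho_\F(F)$, and for most $i$,
\[
\rho_\GG(G\cup F\cup\{i\})<\alpha\cdot q+\delta\leq\alpha\cdot q+\rho_\F(F\cup\{i\}).
\]
So $F$ can be enlarged. As $\F$ is compact, we eventually reach an $F$ with $\rho_\F(F)=0$. By ($\ast$), we may take $F_j=F$.
\end{proof}

\begin{Def}
Let $\I$ be an ideal on $\omega$. A sequence $x=\langle x_i:i\in\omega\rangle$ in $\I$ is \emph{strongly unbounded} if each member of $\I$ includes $x_i$ for only finitely many $i$. For such an $x$ and a non-empty compact $X\subset\I$, put
\[
\tr(x,X)=\{F\in[\omega]^{<\omega}:\exists B\in X\,\forall i\in F\,[x_i\subset B]\}.
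\]
This is a compact family: if all finite subsets of an infinite set $a$ were in it, then by the compactness of $X$ a single $B\in X$ would include $x_i$ for all $i\in a$. Let $\lambda(X)\leq\omega_1$ be the least power of $\omega$ that is greater than $\rho(\tr(x,X))$ for every strongly unbounded $x$.
\end{Def}

By Lemma \ref{lem:rank}(1), $\lambda(X\cup X')=\max\{\lambda(X),\lambda(X')\}$. If $X$ is not pseudobounded, then it contains a strongly unbounded sequence $x$. In this case $\tr(x,X)$ contains all singletons, so $\lambda(X)\geq\omega$.

\begin{Lemma}\label{lem:cover}
Let $\I$ be an $F_\sigma$ ideal on $\omega$ that is not $\sigma$-pseudobounded. There are non-empty compact sets $X_0\subset X_1\subset\dotsb$ with union $\I$, non-empty compact sets $C_k\subset\I$, and infinite powers of $\omega$, $\beta_0\leq\beta_1\leq\dotsb$, with $\lambda(X_k)\leq\beta_k$ and with the following property. Whenever $k,n\in\omega$, $\alpha<\beta_k$, and $V$ is a non-empty relatively clopen subset of $C_k$, one of these holds:
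\begin{enumerate}
\item[(a)] there is a strongly unbounded $x$ with $\rho(\tr(x,V))>\alpha$;
\item[(b)] there are $g\in\omega$ and a sequence $\langle y_j:j\in\omega\rangle$ in $V$ such that $|\{j:y_j\subset B\}|<g$ for every $B\in X_n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By a \emph{cover} we mean a countable collection of non-empty compact sets with union $\I$. Let $\beta$ be least such that some cover consists of sets with $\lambda\leq\beta$. Every cover has a member that is not pseudobounded, so $\beta\geq\omega$. Being a supremum of powers of $\omega$, $\beta$ is itself a power of $\omega$. We use the following observation.
\begin{enumerate}
\item[($\dagger$)] If no cover consists of sets with $\lambda<\gamma$, then there is a non-empty compact $C\subset\I$ such that $\lambda(V)\geq\gamma$ for every non-empty relatively clopen $V\subset C$.
\end{enumerate}
To see this, call a set small if it is included in a countable union of compact subsets of $\I$ with $\lambda<\gamma$. Some compact $X\subset\I$ is not small. Let $C$ be what remains of $X$ after removing every clopen $W\subset\Pset(\omega)$ for which $X\cap W$ is small. Then $X\setminus C$ is small, so $C\neq\emptyset$. If $W$ is clopen and $C\cap W\neq\emptyset$, then $X\cap W$ is not small. So $C\cap W$ is not small either, and $\lambda(C\cap W)\geq\gamma$.

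Case I: Some cover consists of sets with $\lambda<\beta$. Taking finite unions, we get an increasing cover $\langle X_k:k\in\omega\rangle$ with $\omega\leq\lambda(X_k)<\beta$. Put $\beta_k=\lambda(X_k)$. By the minimality of $\beta$, we may apply ($\dagger$) with $\gamma=\beta_k+1$ to get $C_k$. Each $V$ as in the statement has $\lambda(V)>\beta_k$. So $\rho(\tr(x,V))\geq\beta_k$ for some $x$, and (a) holds.

Case II: No cover consists of sets with $\lambda<\beta$. Take an increasing cover $\langle X_k:k\in\omega\rangle$ with $\lambda(X_k)\leq\beta$. For all $k$, let $\beta_k=\beta$ and let $C_k$ be the set given by ($\dagger$) for $\gamma=\beta$. Suppose that (a) fails for $V$ and $\alpha<\beta$. As $\lambda(V)\geq\omega$, we have $\alpha\geq1$. Let $\omega^\delta\leq\alpha<\omega^{\delta+1}$. Then
\[
\beta\leq\lambda(V)\leq\omega^{\delta+1}\leq\beta.
\]
So $\lambda(V)=\beta=\omega^{\delta+1}$, and there is a strongly unbounded $x$ with $\rho(\tr(x,V))\geq\omega^\delta$. Since $\rho(\tr(x,X_n))<\omega^{\delta+1}$, there is $g\in\omega$ with $\rho(\tr(x,X_n))<\rho(\tr(x,V))\cdot g$. Lemma \ref{lem:rank}(3) gives sets $F_j\in\tr(x,V)$. Choose $y_j\in V$ including $x_i$ for all $i\in F_j$. Then (b) holds.
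\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tukey}]
Suppose first that $\I=\bigcup_mP_m$ with each $P_m$ pseudobounded. Since $\cof(\I)$ is uncountable, there is $m$ such that $Y=\bigcup P_m$ is not in $\I$. Then $\J=\I\cap\Pset(Y)$ is a $\sigma$-pseudobounded $F_\sigma$ ideal on $Y$, and the inclusion map witnesses $\J\leq_T\I$. To see that $\J$ is tall, let $a\subset Y$ be infinite, and for $i\in a$ choose $x_i\in P_m$ with $i\in x_i$. Some $B\in\I$ includes $x_i$ for infinitely many $i\in a$. Then $B\cap a$ is an infinite member of $\J$.

From now on suppose that $\I$ is not $\sigma$-pseudobounded, and fix $X_k$, $C_k$, and $\beta_k$ as in Lemma \ref{lem:cover}. By recursion on $n$ we construct
\begin{itemize}
\item non-empty finite sets $\Omega_0<\Omega_1<\dotsb$ of natural numbers;
\item compact families $\A_{n,0}\subset\dots\subset\A_{n,n+1}$ with $\rho(\A_{n,k})<\beta_k$;
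\item for $k\leq n$, a finite collection $\VV_{n,k}$ of non-empty relatively clopen subsets of $C_k$, with $\VV_{n,n}=\{C_n\}$.
\end{itemize}
At the start of stage $n$, the collections $\VV_{n,k}$ for $k\leq n$ are known. The stage has three steps.

\emph{Step 1: the families.} Let $\A_{n,0}=[\omega]^{\leq1}$, which has rank $1$. Suppose $k\leq n$ and $\A_{n,k}$ is defined. For each $V\in\VV_{n,k}$, apply Lemma \ref{lem:cover} to $k$, $n$, $V$, and $\alpha=\rho(\A_{n,k})$. Fix an alternative that holds, together with its witnesses. For $k\leq m\leq n$ put
\[
\GG_n(k,V,m)=
\begin{cases}
\tr(x,X_m)&\text{in case (a)},\\
\text{the sum of $g$ copies of }\A_{n,k}&\text{in case (b)}.
\end{cases}
\]
In both cases this family has rank less than $\beta_m$. Let $\A_{n,k+1}$ be the sum of $n+2$ copies of $\A_{n,k}$ and of all the families $\GG_n(j,V,k)$ with $j\leq k$ and $V\in\VV_{n,j}$. By Lemma \ref{lem:rank}(1), $\rho(\A_{n,k+1})<\beta_k\leq\beta_{k+1}$.

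\emph{Step 2: the set $\Omega_n$.} By Lemma \ref{lem:rank}(2), there is an infinite $M$ such that $\A_{n,k}\cap\Pset(M)\subset\tr(x,V)$ for every pair $\langle k,V\rangle$ in case (a), where $x$ is the witness for that pair. Since $\A_{n,n+1}$ is compact, we can choose a finite $\Omega_n\subset M$, above the earlier sets $\Omega_l$, with $\Omega_n\notin\A_{n,n+1}$. Put $\D_{n,k}=\A_{n,k}\cap\Pset(\Omega_n)$.

\emph{Step 3: the clopen sets.} Fix $k\leq n$ and $V\in\VV_{n,k}$. For each $A\in\D_{n,k}$ we pick a point $z_A\in V$. In case (a), Step 2 lets us pick $z_A$ so that it includes $x_i$ for all $i\in A$. In case (b), let $z_A=y_{j(A)}$, where $j:\D_{n,k}\to\omega$ is one-to-one. In both cases, for $k\leq m\leq n$ and $B\in X_m$,
\[
\bigcup\{A\in\D_{n,k}:z_A\subset B\}\in\GG_n(k,V,m).
\]
This remains true with $z_A\cap L$ in place of $z_A$, provided $L\in\omega$ is large enough. Indeed, there are finitely many pairs $\langle m,\E\rangle$ with $\E\subset\D_{n,k}$ and $\bigcup\E\notin\GG_n(k,V,m)$. For each of them, the compact sets $\{B\in X_m:\forall A\in\E\,[z_A\cap L\subset B]\}$ decrease with $L$ and have empty intersection, so they are eventually empty. Fix such an $L$ and put $s_n(k,V,A)=z_A\cap L$. Thus for $k\leq m\leq n$ and $B\in X_m$,
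\[
\bigcup\{A\in\D_{n,k}:s_n(k,V,A)\subset B\}\in\GG_n(k,V,m).\tag{$\ast\ast$}
\]
Let $\VV_{n+1,k}$ consist of the sets $\{z\in V:s_n(k,V,A)\subset z\}$, for $V\in\VV_{n,k}$ and $A\in\D_{n,k}$. Each of them is relatively clopen in $C_k$ and contains the corresponding $z_A$. This ends stage $n$.

Now put $\Omega=\bigcup_n\Omega_n$ and define
\[
K_k=\{E\subset\Omega:\forall n\geq k\,[E\cap\Omega_n\in\A_{n,k}]\},\qquad\J=\bigcup_kK_k.
\]
Each $K_k$ is compact and closed under subsets, and the union of two members of $K_k$ is in $K_{k+1}$. All finite subsets of $\Omega$ are in $\J$, while $\Omega\notin\J$ by Step 2. So $\J$ is an $F_\sigma$ ideal on $\Omega$. It is tall because $K_0$ contains every subset of $\Omega$ that has at most one point in each $\Omega_n$.

Next we check that $K_k$ is pseudobounded, arguing as in \cite[Lemma 42]{RT}. By compactness, any infinite subset of $K_k$ has distinct members $E_i$, $i\in\omega$, such that for some $E\in K_k$ we have $E_i\cap\Omega_n=E\cap\Omega_n$ whenever $n\leq i$. For $n\geq k$, the set $\Omega_n\cap\bigcup_iE_i$ is then a union of $n+1$ members of $\A_{n,k}$. So $\bigcup_iE_i\in K_{k+1}$.

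It remains to show that $\J\leq_T\I$. Given $E\in\J$, let $k$ be least with $E\in K_k$. Define $V_n\in\VV_{n,k}$ for $n\geq k$ by
\[
V_k=C_k,\qquad V_{n+1}=\{z\in V_n:s_n(k,V_n,E\cap\Omega_n)\subset z\}.
\]
These are decreasing non-empty compact subsets of $\I$. Choose $z$ in their intersection, and put $\Phi(E)=z\cup\{0,\dots,k\}\in\I$.

Let $B\in\I$. Choose $m$ so large that $B\in X_m$ and $\{0,\dots,m\}\not\subset B$. For $k<m$ put
\[
D_k=\bigcup_{n<m}\Omega_n\ \cup\ \bigcup_{n\geq m}\ \bigcup_{V\in\VV_{n,k}}\ \bigcup\{A\in\D_{n,k}:s_n(k,V,A)\subset B\}.
\]
By ($\ast\ast$), for $n\geq m$ the set $D_k\cap\Omega_n$ belongs to the sum of the families $\GG_n(k,V,m)$, $V\in\VV_{n,k}$. This sum is included in $\A_{n,m+1}$, so $D_k\in K_{m+1}$. Now suppose $\Phi(E)\subset B$, and let $k$ and $\langle V_n:n\geq k\rangle$ be as in the definition of $\Phi(E)$. Then $k<m$, and $s_n(k,V_n,E\cap\Omega_n)\subset B$ for all $n\geq k$. Hence $E\subset D_k$. Thus $\bigcup_{k<m}D_k\in\J$ is an upper bound for $\{E\in\J:\Phi(E)\subset B\}$, and $\Phi$ witnesses $\J\leq_T\I$.
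\end{proof}

Theorem \ref{thm:conj} does not extend from $F_\sigma$ ideals to $F_{\sigma\delta}$ ideals. The ideal of subsets of $\omega\times\omega$ with all vertical sections finite is $F_{\sigma\delta}$ and has cofinality $\d$, while $\d<\cof(\F_\sigma)$ in one of the models of \cite[Theorem 43]{RT}. Nevertheless, Theorem \ref{thm:five} can now be stated for all analytic ideals, with no mention of tallness or pseudoboundedness.

\begin{Cor}
Under $\PID$, the following statements are equivalent.
\begin{enumerate}
\item There are five cofinal types.
\item $\b>\omega_1$, and no $F_\sigma$ ideal on $\omega$ has cofinality $\omega_1$.
\item $\b>\omega_1$, and no analytic ideal on $\omega$ has cofinality $\omega_1$.
\end{enumerate}
\end{Cor}
\begin{proof}
Theorems \ref{thm:five} and \ref{thm:conj} show that (1) and (2) are equivalent. For (3) we use the known fact that an analytic ideal $\I$ which is not $F_\sigma$ has cofinality at least $\d$ (see \cite{LV}). Indeed, by Hurewicz's theorem \cite[21.18]{Kech}, such an $\I$ has a relatively closed subset $P$ homeomorphic to the Baire space. As $B$ ranges over a cofinal subset of $\I$, the compact sets $P\cap\Pset(B)$ cover $P$. Hence $\cof(\I)\geq\d\geq\b$.
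\end{proof}

\end{document}
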